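\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\seq}{\mathbf{a}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Thin simplices via group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice simplex is thin if its local $h^*$-polynomial is zero. Kurylenko classified the four-dimensional thin simplices by a computer enumeration followed by a long case analysis. We give a short proof of his theorem that needs no computer. It rests on expressing thinness as the vanishing of a product in the group ring of a finite abelian group. The same identity also proves his two conjectures on the lattice width of thin simplices.
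\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local $h^*$-polynomial}
Let $\Delta\subseteq\mathbb{R}^d$ be a $d$-dimensional simplex with vertices $v_0,\dots,v_d\in\zz^d$. The lattice points of its half-open parallelepiped are recorded by the finite set
\[
\Lambda_\Delta=\Big\{x\in[0,1)^{d+1} \;:\; \sum_{i=0}^d x_i\,(v_i,1)\in\zz^{d+1}\Big\}.
\]
The \emph{height} of $x\in\Lambda_\Delta$ is the integer $x_0+\dots+x_d$. Counting $\Lambda_\Delta$ by height gives the $h^*$-polynomial $h^*(\Delta,t)$. Counting only those $x$ with no zero coordinate gives the \emph{local $h^*$-polynomial} $l^*(\Delta,t)$. It goes back to Betke and McMullen \cite{BM} and was extended to all lattice polytopes by Stanley \cite{Sta}. A survey can be found in \cite{BKN}.

\subsection{Thin simplices}
Gelfand, Kapranov and Zelevinsky \cite[11.4.B]{GKZ} asked for a description of the following simplices.

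\begin{dfn}
The simplex $\Delta$ is \emph{thin} if $l^*(\Delta,t)=0$, that is, if every $x\in\Lambda_\Delta$ has a zero coordinate.
\end{dfn}

The \emph{free join} of lattice simplices $\Delta_1$ and $\Delta_2$ is
\[
\Delta_1\circ\Delta_2=\conv\big(\Delta_1\times\{0\}\times\{0\},\ \{0\}\times\Delta_2\times\{1\}\big).
\]
If one factor is a point, it is a \emph{lattice pyramid}. A free join is thin exactly when one of its factors is, so the problem is to find the thin simplices that are not free joins. Here and below, simplices are considered up to affine unimodular maps.

In dimension two the only example is twice the standard triangle \cite{GKZ}. Borger, Kretschmer and Nill \cite{BKN} showed that there is none in dimension three. Dimension four was settled by Kurylenko \cite{Kur}, and constructions in higher dimensions are given in \cite{KN}.

\subsection{Main result}
Let $N$ be the least common denominator of the coordinates of all $x\in\Lambda_\Delta$. The vectors $Nx$ form a subgroup $C_\Delta\subseteq\zz_N^{d+1}$, where $\zz_N=\zz/N\zz$. This is the \emph{code} of $\Delta$, and its elements are called \emph{words}. The \emph{width} of $\Delta$ is the least length of $f(\Delta)$, over all non-constant affine functions $f$ with integer coefficients. The simplex is \emph{spanning} if its lattice points affinely generate $\zz^d$.

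\begin{thm}[Kurylenko \cite{Kur}]\label{main}
A four-dimensional lattice simplex is thin and not a free join if and only if, up to the order of the vertices, its code is generated by the rows of one of the matrices in Table~\ref{tab:codes}. These simplices are pairwise non-isomorphic and have the properties listed in the table.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & matrix & $N$ & $h^*(\Delta,t)$ & width & spanning\\
\hline
1 & $\mat{1&1&0&0&0\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&1}$ & 2 & $1+10t+5t^2$ & 2 & yes\\[3pt]
2 & $\mat{0&0&1&1&1\\1&2&0&1&2}$ & 3 & $1+t+7t^2$ & 1 & no\\
3 & $\mat{0&0&1&1&2\\2&2&1&3&0}$ & 4 & $1+2t+5t^2$ & 1 & no\\
4 & $\mat{0&1&1&1&1\\2&0&1&2&3}$ & 4 & $1+3t+11t^2+t^3$ & 2 & no\\
5 & $\mat{0&0&1&1&2\\2&2&0&2&2\\0&2&3&3&0}$ & 4 & $1+6t+9t^2$ & 2 & yes\\
6 & $\mat{4&0&1&2&1\\4&4&0&4&4}$ & 8 & $1+3t+11t^2+t^3$ & 2 & no\\
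\hline
family & $\mat{M&0&M&0&0\\0&M&M&1&-1}$ & $2M$ & $1+Mt+(3M-1)t^2$ & 1 & no\\
\hline
\end{tabular}
\medskip
\caption{The six sporadic cases and the family, where $M\geq1$.}
\label{tab:codes}
\end{table}

The proof in \cite{Kur} is the only earlier one known to us. It enumerates the codes with $N\leq 8$ by computer. For $N\geq9$ it goes through the generating matrices with two, three and four rows, and for two rows it subdivides further by the divisibility of the columns and the positions of the zeros.

Our proof treats all $N$ and all numbers of rows at once. We view the columns as elements $a_0,\dots,a_4$ of an abelian group, and thinness becomes the identity $\prod_i(1-X^{a_i})=0$ in its group ring. In width $1$ this says that a multiset with at most three elements is invariant under a translation, which can be solved at sight. In width $2$, apart from Case~1, two of the columns can be merged to give the problem just solved.

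The tools are known. The dictionary between simplices and finite abelian groups is due to Batyrev and Hofscheier \cite{BH}, and reading thinness as a covering by hyperplanes is Kurylenko's idea \cite{Kur}. Products $\prod_i(1-X^{a_i})$ were used by Olson \cite{Ols} to find vanishing subsums. They were applied to coverings by Szegedy \cite{Sze} and by Nagy, Pach and Tomon \cite{NPT}; see also Lettl and Sun \cite{LS}. Our contribution is to combine this identity with the relation $\sum_i a_i=0$, which leads to the three lemmas of Section~\ref{sec:four}. We rely on none of the cited results, only on basic facts about characters of finite abelian groups.

\subsection{Lattice width}
The identity also gives, in a few lines, the following statement in all dimensions. Its last two assertions were conjectured in \cite[Section 1.4]{Kur}.

\begin{thm}\label{widththm}
A thin simplex of dimension $d\geq1$ has width at most $2$. If $d$ is odd, it has width $1$. For each $d$, only finitely many thin simplices have width $2$.
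\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec:groups} sets up the dictionary and the group ring identity, and proves Theorem~\ref{widththm}. The classification is carried out in Section~\ref{sec:four}. Appendix~\ref{app} checks the $h^*$-polynomials and the spanning property in Table~\ref{tab:codes}.

\section{Lattice simplices and group rings}\label{sec:groups}

\subsection{From simplices to sequences}
Let $V$ be the square matrix with rows $(v_i,1)$, and put
\[
L_\Delta=V\zz^{d+1},\qquad A=\zz^{d+1}/L_\Delta .
\]
Thus $L_\Delta$ consists of the vectors $(f(v_0),\dots,f(v_d))$, where $f$ is an affine function with integer coefficients. The group $A$ is finite, and it is generated by the classes $a_0,\dots,a_d$ of the standard basis vectors. We call $\seq=(a_0,\dots,a_d)$ the \emph{sequence of $\Delta$}.

A \emph{relation} of a sequence is an integer vector $n$ with $\sum n_ia_i=0$, and we identify sequences that have the same relations. The relations of $\seq$ are the elements of $L_\Delta$. In particular, $f=1$ gives
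\[
a_0+\dots+a_d=0 .
\]
For $S\subseteq\{0,\dots,d\}$ we write $a_S=\sum_{i\in S}a_i$. This is a \emph{proper subsum} if $S$ and its complement are both non-empty.

\begin{dfn}
A sequence in a finite abelian group $A$ is \emph{thin} if every character $\chi\colon A\to\mathbb{C}^*$ takes the value $1$ on at least one of its entries.
\end{dfn}

The next lemma is the correspondence of \cite{BH} in dual form; compare \cite[Section 2]{Kur}.

\begin{lem}\label{dict}
Every sequence with sum zero in a finite abelian group is the sequence of a lattice simplex $\Delta$, unique up to isomorphism. Moreover:
\begin{enumerate}[(i)]
\item $\Delta$ is thin if and only if $\seq$ is thin.
\item The number $N$ is the exponent of $A$. The rows of a matrix over $\zz_N$ generate $C_\Delta$ if and only if its columns have the same relations as $\seq$.
\item The width of $\Delta$ is the minimum of $\max_i n_i-\min_i n_i$ over the non-constant relations $n$. It equals $1$ if and only if some proper subsum vanishes.
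\item $\Delta$ is a free join if and only if $A$ is the direct sum of the subgroups generated by two complementary non-empty subsequences. In particular, this happens if some $a_i=0$ and $d\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The relations of the given sequence form a lattice of full rank containing the primitive vector $(1,\dots,1)$. This lattice has a basis ending in that vector, and we take the basis as the columns of $V$. Two such bases differ by an affine unimodular map applied to the vertices.

A vector $x\in[0,1)^{d+1}$ lies in $\Lambda_\Delta$ if and only if $x\cdot n\in\zz$ for all $n\in L_\Delta$, that is, if and only if $a_j\mapsto e^{2\pi\mathrm{i}x_j}$ defines a character of $A$. This identifies $\Lambda_\Delta$ with the character group and proves (i). It also shows that $N$ is the exponent of $A$ and that $L_\Delta$ is the annihilator of $C_\Delta$. A subgroup of $\zz_N^{d+1}$ is determined by its annihilator, so (ii) follows.

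The first claim in (iii) restates the definition of width. For the second, subtract a multiple of $(1,\dots,1)$ from $n$.

An integral affine function on $\Delta_1\circ\Delta_2$ is the same as a pair of such functions on the factors, so $L_{\Delta_1\circ\Delta_2}=L_{\Delta_1}\oplus L_{\Delta_2}$. Conversely, suppose $A$ splits as in (iv). Then both subsequences have sum zero, so they belong to simplices $\Delta_1$ and $\Delta_2$. The simplices $\Delta$ and $\Delta_1\circ\Delta_2$ have the same relations and are therefore isomorphic.
\end{proof}

\subsection{From sequences to group rings}
We write the elements of the group ring $\zz[A]$ as integer combinations of symbols $X^a$ with $a\in A$, where $X^aX^b=X^{a+b}$.

\begin{prop}\label{identity}
A sequence $(a_0,\dots,a_d)$ is thin if and only if $\prod_{i}(1-X^{a_i})=0$ in $\zz[A]$.
\end{prop}

\begin{proof}
An element of $\zz[A]$ is zero if and only if every character sends it to zero. The character $\chi$ sends the product to $\prod_i(1-\chi(a_i))$.
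\end{proof}

\begin{ex}
If $b_1+b_2+b_3=0$, then
\begin{equation}\label{three}
\prod_{i=1}^3(1-X^{b_i})=\sum_{i=1}^3X^{-b_i}-\sum_{i=1}^3X^{b_i}.
\end{equation}
When all $b_i$ are non-zero, we have $b_i\neq-b_j$ for $i\neq j$. So \eqref{three} vanishes exactly when all $b_i$ have order $2$. This is the sequence of twice the standard triangle, and we recover the answer in dimension two.
\end{ex}

\subsection{Lattice width}
The argument for the next proposition is a variant of one in \cite[Section 2]{NPT}.

\begin{prop}\label{even}
Let $\Delta$ be a thin simplex of width at least $2$, and fix an index $j$. Then every multiple of $a_j$ equals $a_S$ for some set $S$ of even size with $j\notin S$.
\end{prop}

\begin{proof}
Put
\[
G=\prod_{i\neq j}(1-X^{a_i})=\sum_{S\not\ni j}(-1)^{|S|}X^{a_S}.
\]
No proper subsum vanishes, so $X^0$ has coefficient $1$ in $G$. Proposition~\ref{identity} gives $X^{a_j}G=G$, so every $X^{ka_j}$ has coefficient $1$ as well. A positive coefficient requires a set $S$ of even size.
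\end{proof}

\begin{proof}[Proof of Theorem~\ref{widththm}]
Suppose that $\Delta$ is thin of width at least $2$. Proposition~\ref{even} gives a non-constant relation $a_j-a_S=0$ with coefficients in $\{-1,0,1\}$, so the width is $2$. The coefficient of $X^0$ in $\prod_{i=0}^d(1-X^{a_i})=0$ is $1+(-1)^{d+1}$, so $d$ is even. Finally, Proposition~\ref{even} bounds the order of each $a_j$ by $2^{d-1}$. Hence $L_\Delta$ has bounded index in $\zz^{d+1}$, which leaves finitely many possibilities.
\end{proof}

\section{Four-dimensional thin simplices}\label{sec:four}

\subsection{Plan of the classification}
From now on $d=4$. Table~\ref{tab:seq} lists the columns of the matrices in Table~\ref{tab:codes}, in the same order. In each row, $A$ is the direct sum of the cyclic groups generated by the indicated elements.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|}
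\hline
Case & sequence $\seq$ & generators & their orders\\
\hline
1 & $(e_1,\ e_2,\ e_3,\ e_4,\ e_1+e_2+e_3+e_4)$ & $e_1,e_2,e_3,e_4$ & $2,2,2,2$\\
2 & $(u,\ -u,\ b,\ b+u,\ b-u)$ & $u,b$ & $3,3$\\
3 & $(u,\ u,\ b,\ b+u,\ 2b+u)$ & $u,b$ & $2,4$\\
4 & $(u,\ a,\ b,\ a+u,\ b+u)$ with $u=2a+2b$ & $a,b$ & $4,4$\\
5 & $(u,\ c,\ a,\ a+u,\ 2a+c)$ & $u,c,a$ & $2,2,4$\\
6 & $(4a+u,\ u,\ a,\ 2a+u,\ a+u)$ & $u,a$ & $2,8$\\
\hline
family & $(b,\ Mu,\ b+Mu,\ u,\ -u)$ & $b,u$ & $2,2M$\\
\hline
\end{tabular}
\medskip
\caption{The simplices of Theorem~\ref{main} as sequences.}
\label{tab:seq}
\end{table}

By Lemma~\ref{dict}, Theorem~\ref{main} follows from the next three propositions and the counts in Appendix~\ref{app}. They are proved in Subsections~\ref{sub:one}, \ref{sub:two} and \ref{sub:conv}.

\begin{prop}\label{p1}
A thin simplex of width $1$ that is not a free join is Case~2, Case~3 or a member of the family.
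\end{prop}

\begin{prop}\label{p2}
A thin simplex of width at least $2$ is one of Cases 1, 4, 5 and 6.
\end{prop}

\begin{prop}\label{p3}
The simplices in Table~\ref{tab:seq} are thin, are not free joins, are pairwise non-isomorphic, and have the widths given in Table~\ref{tab:codes}.
\end{prop}

\subsection{The width $1$ case}\label{sub:one}

\begin{lem}\label{pair}
Let $u,b_1,b_2,b_3$ be non-zero elements of a finite abelian group with $b_1+b_2+b_3=0$. The sequence $(u,-u,b_1,b_2,b_3)$ is thin if and only if, up to the order of the $b_i$, one of the following holds:
\begin{enumerate}[(A)]
\item $b_1,b_2,b_3$ all have order $2$;
\item $(b_1,b_2,b_3)=(b,\,b+u,\,2b+u)$, where $u$ has order $2$ and $b$ has order $4$;
\item $(b_1,b_2,b_3)=(b,\,b+u,\,b-u)$, where $u$ and $b$ have order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Deleting the entry $-u$ does not affect thinness, since $\chi(-u)=1$ if and only if $\chi(u)=1$. By Proposition~\ref{identity}, the sequence is therefore thin if and only if the element \eqref{three} is unchanged by multiplication with $X^u$.

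Let $B$ be the multiset of those $b_i$ with $2b_i\neq0$. The other $b_i$ cancel in \eqref{three}, which becomes
\[
\sum_{b\in B}X^{-b}-\sum_{b\in B}X^{b}.
\]
Nothing further cancels, because $b_i=-b_j$ with $i\neq j$ would force the third element to be zero. So thinness is equivalent to $B+u=B$, that is, to $B$ being a union of cosets of $\gen u$. As $|B|\leq3$ and $u\neq0$, this means that $B$ is empty or is a single coset of size $2$ or $3$.

If $B$ is empty, we have (A). If $B=\{b,b+u\}$ with $2u=0$, then the third element $-2b-u$ has order $2$, so $4b=0$ and we have (B). If $B=\{b,b+u,b-u\}$ with $3u=0$, then $3b=b_1+b_2+b_3=0$ and we have (C). Conversely, $B+u=B$ holds in all three cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
By Lemma~\ref{dict}, no entry of $\seq$ is zero, but some proper subsum vanishes. The complementary subsum vanishes too, so one of them has two terms. Thus $\seq=(u,-u,b_1,b_2,b_3)$ after reordering, and Lemma~\ref{pair} applies.

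In case (A), the set $\{0,b_1,b_2,b_3\}$ is a Klein four-group. It meets $\gen u$ non-trivially, since $\Delta$ is not a free join. So $u$ has even order $2M$ and, say, $b_2=Mu$. Then $b_1\notin\gen u$, because a cyclic group has at most one element of order $2$. Hence $A=\gen{b_1}\oplus\gen u$, and $\Delta$ belongs to the family.

In case (B) we have $u\neq 2b$, and in case (C) we have $b\notin\gen u$, because no entry is zero. In both cases $A=\gen u\oplus\gen b$, and we obtain Case~3 and Case~2 respectively.
\end{proof}

\subsection{The width $2$ case}\label{sub:two}
We reduce to Lemma~\ref{pair} by merging two entries.

\begin{lem}\label{merge}
Let $u$ have order $2$. Then $(u,\,a,\,a+u,\,c,\,c')$ is thin if and only if $(u,\,-u,\,2a,\,c,\,c')$ is thin.
\end{lem}

\begin{proof}
Only the characters with $\chi(u)=-1$ matter. For these, one of $\chi(a)$ and $\chi(a+u)$ equals $1$ if and only if $\chi(a)=\pm1$, that is, if and only if $\chi(2a)=1$.
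\end{proof}

\begin{lem}\label{tour}
Let $\Delta$ be thin of width at least $2$. Then either all $a_i$ have order $2$, or after reordering $\seq=(u,\,a,\,a+u,\,c,\,c')$, where $u$ has order $2$ and $2a\neq0$.
\end{lem}

\begin{proof}
No proper subsum vanishes, and in particular no entry is zero. Let $J=\{i: 2a_i\neq0\}$, and suppose that $J$ is non-empty. For $i\in J$, Proposition~\ref{even} writes $a_i$ as a sum of zero, two or four of the other entries. Zero terms would give $a_i=0$, and four would give $a_i=-a_i$. So for each $i\in J$ we may fix an equation
\[
a_i=a_j+a_k\qquad\text{with $i,j,k$ distinct.}
\]
If in one of these equations a summand, say $a_k$, has order $2$, we are done with $u=a_k$ and $a=a_j$.

Otherwise, draw the arrows $i\to j$ and $i\to k$ for each $i\in J$. This gives a directed graph on $J$ with $2|J|$ arrows. No two arrows are opposite. Indeed, $a_i=a_j+a_k$ and $a_j=a_i+a_l$ would give $a_k+a_l=0$, which contradicts $k\in J$ if $k=l$, and is a vanishing proper subsum if $k\neq l$. Therefore $2|J|\leq\binom{|J|}{2}$. It follows that $|J|=5$ and that any two vertices are joined by exactly one arrow.

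Number the vertices so that $0\to1,2$ and $1\to2$ and $3\to4$. Every vertex sends two arrows and receives two, which forces in turn $3\to4,0$, then $2\to3,4$, then $4\to0,1$, and then $1\to2,3$. So, with indices modulo $5$,
\begin{equation}\label{fib}
a_i=a_{i+1}+a_{i+2}\qquad\text{for all }i.
\end{equation}
Consequently
\[
0=a_i+(a_{i+1}+a_{i+2})+(a_{i+3}+a_{i+4})=2a_i+a_{i+2}.
\]
Every entry is thus a multiple of $a_0$, and $A$ is cyclic. An injective character of $A$ takes the value $1$ on no entry, contradicting thinness.
\end{proof}

\begin{rem}
The equations \eqref{fib} are those of Conway's Fibonacci group $F(2,5)$, which is cyclic of order $11$; see \cite{Con}. The fact that a thin simplex with cyclic group is a lattice pyramid appears in \cite{BKN}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{p2}]
If all entries have order $2$, then any four of them are linearly independent over $\zz_2$, since no proper subsum vanishes. This is Case~1.

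Otherwise $\seq=(u,a,a+u,c,c')$ as in Lemma~\ref{tour}. By Lemma~\ref{merge}, the sequence $(u,-u,2a,c,c')$ is thin. Its entries are non-zero and $2a+c+c'=0$, so Lemma~\ref{pair} applies. Case (C) is excluded because $u$ has order $2$.

In case (A), the element $a$ has order $4$, and $\{0,2a,c,c'\}$ is a Klein four-group with $c'=2a+c$. This group does not contain $u$, because $a+(a+u)$, $u+c$ and $u+c'$ are proper subsums of $\seq$. So $u$, $c$ and $2a$ are linearly independent over $\zz_2$, and $A=\gen u\oplus\gen c\oplus\gen a$. This is Case~5.

In case (B), we have $\{2a,c,c'\}=\{b,\,b+u,\,2b+u\}$, where $b$ has order $4$ and $2b\neq u$. There are two possibilities.
\begin{itemize}
\item Suppose $2a=2b+u$. Then $a$ has order $4$ and $2a\neq2b$, so $A=\gen a\oplus\gen b$ with $u=2a+2b$. As $\{c,c'\}=\{b,b+u\}$, this is Case~4.
\item Suppose $2a\in\{b,b+u\}$. Replacing $b$ by $b+u$ if necessary, we have $2a=b$. Then $a$ has order $8$ and $4a\neq u$, so $A=\gen u\oplus\gen a$. As $\{c,c'\}=\{2a+u,4a+u\}$, this is Case~6.\qedhere
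\end{itemize}
\end{proof}

\subsection{The converse}\label{sub:conv}

\begin{proof}[Proof of Proposition~\ref{p3}]
Case~1 is thin because the five values $\chi(a_i)=\pm1$ have product $1$. Cases 2 and 3 and the family are thin by Lemma~\ref{pair}. Lemma~\ref{merge} turns Case~5 into a sequence of type (A), and Cases 4 and 6 into sequences of type (B), so these are thin too.

No sequence in Table~\ref{tab:seq} has a zero entry. In Cases 1, 4, 5 and 6, no two entries add up to zero, so no proper subsum vanishes. These simplices have width $2$ by Theorem~\ref{widththm}, and hence are not free joins. In the other cases the width is $1$, and the only vanishing proper subsums come from a pair $u,-u$ and the complementary triple. The subgroup generated by that triple contains $u$ in Cases 2 and 3, and $Mu$ in the family. By Lemma~\ref{dict}(iv), these simplices are not free joins either.

The group $A$ and the width distinguish all the simplices, except for Case~3 and the member $M=2$ of the family. Of these two, only Case~3 has a repeated entry.
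\end{proof}

\appendix

\section{The remaining entries of Table~\ref{tab:codes}}\label{app}

The words of $C_\Delta$ are the images of $\seq$ under the $|A|$ homomorphisms $A\to\zz_N$. A word has height $1$ if its entries, taken in $\{0,\dots,N-1\}$, add up to $N$. Substituting values for the generators in Table~\ref{tab:seq} gives the following words of height $1$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|}
\hline
Case & $|A|$ & words of height $1$\\
\hline
1 & 16 & the ten words with exactly two entries equal to $1$\\
2 & 9 & $00111$\\
3 & 8 & $00112,\ 00220$\\
4 & 16 & $01111,\ 00202,\ 02020$\\
5 & 16 & $00112,\ 02002,\ 20020,\ 00220,\ 02110,\ 20200$\\
6 & 16 & $40121,\ 00242,\ 00404$\\
family & $4M$ & $(M,0,M,0,0)$ and $(0,0,0,2k,2M-2k)$ for $0<k<M$\\
\hline
\end{tabular}
\end{center}

The heights of a word and of its negative add up to the number of its non-zero entries, which is at most $4$ by thinness. So no word has height $4$, and the words of height $3$ are the negatives of the listed words with four non-zero entries. All remaining non-zero words have height $2$. This gives the $h^*$-polynomials in Table~\ref{tab:codes}.

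The code is the quotient of $\zz^5$ by the vectors $(v_i,1)$, and the words of height $1$ correspond to the lattice points of $\Delta$ other than the vertices. So $\Delta$ is spanning if and only if these words generate $C_\Delta$. They do in Case~1, and in Case~5 the first three suffice. In each other case they all vanish at a common coordinate, namely the first or the second, while $C_\Delta$ does not. These simplices are therefore not spanning.

\end{document}
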